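# A complete classification of the flat plasmon bands in periodic Josephson junction arrays with mutual inductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** All flat bands in the plasmon spectrum of an inductively coupled Josephson junction array are determined for two geometries: the multiladder with $N$ rows and an arbitrary doubly periodic planar array. The full magnetostatic mutual inductance is retained. The junction parameters, dc bias, magnetic field and stationary state only have to be periodic. Delete every junction whose local plasma frequency equals $\omega$. We prove that the degeneracy of the flat band at $\omega$ equals the number of finite clusters per period that remain. No other branch is constant on a set of wave vectors of positive measure. There are no exceptional parameter values, whereas the self-inductance approximation can produce additional flat bands. As an application, the flat bands of the multiladder are found in the plane of bias and field, and its almost flat bands are bounded sharply for every inductance matrix.

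*Keywords:* Josephson junction arrays, plasmons, flat bands, mutual inductance, compact localized states.

## 1. Introduction

A flat band (FB) is a branch of a lattice spectrum whose frequency does not depend on the wave vector [1]. The classical examples [2, 3] come from destructive interference between couplings of finite range. For such couplings FBs are tied to compactly supported eigenstates [4], and they are absent for generic on-site potentials [5]. Less is known for couplings of infinite range, where a branch can even be flat on only a part of the Brillouin zone [6]. The effect of dipolar tails on FBs has been computed for particular lattices [7, 8].

Josephson junction arrays (JJAs) provide several FB systems. The two-row ladder has a FB at the Josephson plasma frequency [9], and FBs also occur in frustrated arrays [10]. Bukatova and Zolotaryuk [11] solved the uniform array with $N$ rows. They found an $N$-fold FB, of which one branch stays flat under a dc bias while $N-1$ become almost flat. The density of states and the eigenvectors were obtained in [12], and compact modes on fluxons of the two-row ladder in [13].

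The results of [11–13] assume zero magnetic field and keep only the self-inductance of a cell. In a real array every cell is coupled to every other one by its magnetic field [14]. The factorization of the characteristic polynomial used in [11] is then unavailable. It is also lost in states with a nonuniform current distribution.

The aim of this work is to find all FBs without these restrictions. The answer is a counting rule on the graph of the array. That the modes counted by the rule exist is elementary. They belong to the cut space of network theory, used for JJAs in [15], and a similar kernel mechanism gives the FBs of line graphs [16]. The main result is the converse: there are no other FBs. Its proof uses complex wave vectors, an idea that goes back to Thomas [17] (see [18] for partially periodic media). The new step is to encircle the branch points of the magnetostatic lattice sum one at a time.

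Section 2 introduces the model. Section 3 derives the rule and applies it, and section 4 contains the conclusions. The key determinant is treated in appendix A.

## 2. Equations of motion

An array is a connected plane graph. Its vertices are superconducting islands, its oriented edges $e$ are junctions, and its bounded faces $a$ are cells. It is invariant under a lattice $\Gamma$ of translations, with finitely many islands, junctions and cells per period. Two geometries are considered.

* **(A)** The multiladder of [11] with $N\ge2$ rows. Its cells $(n,k)$, $n\in\mathbb Z$, $1\le k\le N-1$, are rectangles of size $1\times h$, and $\Gamma=p\mathbb Z$ with any integer $p\ge1$.
* **(B)** Any array whose cells tile the plane, with a two-dimensional lattice $\Gamma$.

Let $(B\phi)_a$ be the oriented sum of the Josephson phases around the cell $a$, and let $j_a$ be its mesh current. As in [11], damping is neglected. In dimensionless units the Kirchhoff laws and flux quantization give

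$$C_e\ddot\phi_e+I_e\sin\phi_e=\gamma_e+(B^Tj)_e,\qquad B\phi+Lj=2\pi f. \tag{1}$$

The capacitances $C_e>0$ and critical currents $I_e$ are $\Gamma$-periodic. The $\gamma_e$ describe a fixed distribution of the bias, and $f_a$ is the static external flux through the cell. The inductance matrix is

$$L=L^{(0)}+\mu M,\qquad M_{ab}=\frac1{2\pi}\iint\frac{\nabla g_a(\mathbf r)\cdot\nabla g_b(\mathbf r')}{|\mathbf r-\mathbf r'|}\,d^2r\,d^2r'. \tag{2}$$

Here $L^{(0)}$ is any real, periodic, positive semidefinite matrix of finite range, for instance the kinetic inductance. The second term is Neumann's formula for thin-film tracks, and $\mu$ is its dimensionless strength. A unit mesh current in the cell $a$ flows as the sheet current $(\partial_yg_a,-\partial_xg_a)$. We assume the following about the stream functions $g_a$.

* They are real, Lipschitz and compactly supported, and they are translated together with the cells.
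* Each cell $a$ contains a point, in the hole between the tracks, where $g_a=1$ and all other $g_b$ vanish.
* In geometry (A), $g_{n,k}=X(x-n)Y(y-kh)$ with $X,Y\ge0$. Trapezoidal $X$ and $Y$ describe straight tracks of finite width.

By the *uniform multiladder* we mean geometry (A) with $p=1$, $L^{(0)}=\beta_L\mathbb I$, $\beta_L>0$, and

$$(B\phi)_{n,k}=\phi^{(v)}_{n+1,k}-\phi^{(v)}_{n,k}+\phi^{(h)}_{n,k+1}-\phi^{(h)}_{n,k}.$$

Its vertical junctions have $C_e=I_e=1$ and $\gamma_e=\gamma$ with $|\gamma|<1$. Its horizontal junctions have $C_e=I_e=\eta$ and $\gamma_e=0$. The model of [11] is the case $\mu=0$, $f=0$.

## 3. Plasmon bands and their properties

### 3.1. Derivation of the counting rule

Let $\phi^*$ be any stationary solution of (1) for which $\cos\phi_e^*$ is $\Gamma$-periodic. It may carry bias, screening currents or a vortex lattice. The squared local plasma frequency of a junction is

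$$\lambda_e=\frac{I_e\cos\phi^*_e}{C_e}.$$

Put $\lambda=\omega^2$. From now on $u$ and $j$ denote the amplitudes of small oscillations of the phases and mesh currents. They obey

$$C_e(\lambda_e-\lambda)u_e=(B^Tj)_e,\qquad Bu+Lj=0. \tag{3}$$

A Bloch wave is multiplied by $e^{iq\cdot R}$ under the translation $R\in\Gamma$. On such waves $B$, $B^T$ and $L$ become finite matrices $B(q)$, $B(q)^\dagger$ and $L(q)$. For $\mu>0$ the matrix $L(q)$ is positive definite off the reciprocal lattice $\Gamma^*$ (appendix A.1). The branches $\omega^2(q)$ are the eigenvalues of

$$H(q)=\operatorname{diag}(\lambda_e)+C^{-1}B(q)^\dagger L(q)^{-1}B(q), \tag{4}$$

which is self-adjoint with the weights $C_e$.

Fix a real $\lambda$ and call a junction *resonant* if $\lambda_e=\lambda$. Delete all resonant junctions and call the connected components of the remaining graph *clusters*. An isolated island is a cluster. Let $\nu(\lambda)$ be the number of finite clusters per period.

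Write $D\theta$ for the differences, across the junctions, of a function $\theta$ on the islands. Then $BD=0$. For a finite cluster $\mathcal K$, the vector

$$u^{\mathcal K}=D\mathbf 1_{\mathcal K} \tag{5}$$

equals $\pm1$ on the junctions that leave $\mathcal K$ and zero elsewhere. All those junctions are resonant, so $u^{\mathcal K}$ solves (3) with $j=0$.

**Theorem 1.** *Let $\mu>0$. In both geometries, for every periodic stationary state and every real $\lambda$,*

$$\dim\ker[H(q)-\lambda]=\nu(\lambda)\quad\text{for almost all }q. \tag{6}$$

*For almost all $q$ this kernel is spanned by the Bloch sums of the modes (5).*

Thus the FB at $\omega$ has degeneracy exactly $\nu(\omega^2)$, and no further branch is flat or partly flat.

*Proof.* Call $q$ *generic* if $e^{iq\cdot R}\ne1$ for all nonzero $R\in\Gamma$. Almost all $q$ are generic. We use one simple observation twice. An infinite set of islands or cells contains two translates of the same element, so a Bloch wave with generic $q$ that is constant on such a set vanishes there.

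*Step 1: modes with $j=0$.* For such a mode $Bu=0$. Every cycle of the graph is a sum of cell boundaries, so $u=D\theta$.

We can take $\theta$ to be a Bloch wave. Indeed, $\theta(\cdot+R)-e^{iq\cdot R}\theta$ is a constant $c_R$ for each $R$. Adding a constant to $\theta$ makes $c_{R_0}=0$ for one chosen $R_0\neq0$. Then every $c_R$ satisfies $c_R=e^{iq\cdot R_0}c_R$ and so vanishes.

By (3), $u_e=0$ on nonresonant junctions. Hence $\theta$ is constant on each cluster, and it is zero on the infinite ones. Its values on $\nu(\lambda)$ representative finite clusters are free, and $D$ is injective on Bloch waves with generic $q$. So the modes with $j=0$ form a space of dimension $\nu(\lambda)$, spanned by the Bloch sums of (5).

*Step 2: reduction for $j\neq0$.* On a resonant junction (3) gives $(B^Tj)_e=0$. This says that $j$ has the same value on both sides of the junction, where $j=0$ is assigned to the exterior of the multiladder. Deleting the resonant junctions merges the cells into regions, and $j$ is constant on each region.

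Call a region *closed* if it has finitely many cells and is not merged with the exterior. For generic $q$, $j$ vanishes on all other regions. Let $w$ be the number of closed regions per period. If $w=0$, then $j=0$ and the proof is finished.

Otherwise $j=V(q)z$ with $z\in\mathbb C^w$, where the columns of $V(q)$ are the Bloch sums of the indicators of the closed regions. The entries of $V(q)$ are trigonometric polynomials. For real $q$ it has rank $w$, it satisfies $V(q)^\dagger=V(-q)^T$, and $B^\dagger V$ vanishes on the resonant junctions.

Let $Z$ be the diagonal matrix with entries $1/[C_e(\lambda_e-\lambda)]$ on nonresonant junctions and $0$ on resonant ones. Multiply the second equation in (3) by $V^\dagger$. The resonant amplitudes drop out, and the others are given by $ZB^\dagger Vz$. Therefore

$$T(q)z=0,\qquad T(q)=V^\dagger\left[BZB^\dagger+L^{(0)}+\mu M\right]V. \tag{7}$$

*Step 3.* Appendix A proves that $\det T(q)\neq0$ for almost all $q$. For these $q$ every mode has $j=0$, and step 1 applies. ∎

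In particular, the density of states has a $\delta$-peak of weight $\nu(\omega^2)$ per period at each FB, and it has no other $\delta$-peaks.

### 3.2. Band properties for different model parameters

**The self-inductance approximation.** The condition $\mu>0$ cannot be dropped in either geometry. Let $L=\beta_L\mathbb I$, $C_e=1$ and $\phi^*=0$.

Take first the kagome array with $I_e=1$, at $\lambda=1+3/\beta_L$. No junction is resonant, so $\nu(\lambda)=0$ and $T=\beta_L(\mathbb I-BB^\dagger/3)$. The block of $T$ between the two triangles of a period vanishes, and the triangles couple to only one hexagon per period. Hence $T(q)$ has a null vector for every $q$, and there is an additional FB for every $\beta_L$. This is the mechanism of [2] on the dual lattice.

Take next the multiladder with $N=3$ and $\beta_L>1$. Let $I_e=1$ in the middle row, $I_e=1-1/\beta_L$ in the outer rows, and $I_e=1\pm\delta$ in the two vertical layers, with $0<\delta<1$. At $\lambda=1$ we have $\nu=0$, $w=1$ and

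$$T=2\beta_L+(2-2\cos q)(\delta^{-1}-\delta^{-1})-2\beta_L=0.$$

One of the two cell equations fixes the amplitude in the middle row, and $T=0$ gives the other. So there is again an additional FB. By theorem 1, any $\mu>0$ destroys both of these bands.

No additional FB occurs in the model of [11], even when a field is applied.

**Proposition 2.** *For the uniform multiladder, the conclusion of theorem 1 also holds at $\mu=0$ in every state that is independent of $n$ and has the same phase on all vertical junctions.*

*Proof.* Only step 3 changes. Let $\lambda_v$ be the common value of $\lambda_e$ on the vertical junctions. If $\lambda=\lambda_v$, then $w=0$. Otherwise each closed region is a stack of cells in one column, $V$ can be taken independent of $q$, and

$$T(q)=T(0)+\frac{2-2\cos q}{\lambda_v-\lambda}\,V^TV.$$

Since $V^TV$ is positive definite, $\det T$ is a polynomial in $\cos q$ of degree exactly $w$. ∎

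**Bias and magnetic field.** Consider the uniform multiladder with $\mu\ge0$ and a uniform flux $f$. A state with $\phi^{(v)}_{n,k}=\arcsin\gamma$, $\phi^{(h)}_{n,k}=\varphi_k$ and static mesh currents $J_k$ is stationary if

$$\eta\sin\varphi_k=J_{k-1}-J_k,\qquad \varphi_{k+1}-\varphi_k+\sum_lL(0)_{kl}J_l=2\pi f, \tag{8}$$

where $J_0=J_N=0$ and $L(0)$ is $L(q)$ at $q=0$. These equations do not contain $\gamma$.

Put $c=\sqrt{1-\gamma^2}$. For $\lambda=c$ all vertical junctions are deleted, and each resonant row falls apart into single islands. For $\lambda\ne c$ the columns stay intact, and a finite cluster appears only if all rows are cut. Hence, for every $\mu\ge0$,

$$\nu(c)=\#\{k:\cos\varphi_k=c\},\qquad 
\nu(\lambda)=\begin{cases}1,&\cos\varphi_k=\lambda\text{ for all }k,\\0,&\text{otherwise},\end{cases}\quad(\lambda\neq c). \tag{9}$$

At $f=0$ we take $\varphi_k=0$. Then (9) gives $N$ FBs without bias and one FB with bias. So the count of [11] is exact in the presence of all mutual inductances. Theorem 1 also shows that the $N$-fold FB can be restored under bias by choosing the junctions so that $I_h/C_h=c\,I_v/C_v$.

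For $f>0$ we need the Meissner profile. First let $\mu=0$. With $d_k=\varphi_{k+1}-\varphi_k$, equations (8) become

$$d_k=d_{k-1}+\eta\beta_L\sin\varphi_k\quad(1\le k\le N),\qquad d_0=d_N=2\pi f.$$

Impose $\varphi_{N+1-k}=-\varphi_k$, and let $x>0$ be the phase of the first row above the centre line. Iterate outwards from the centre. As long as the phases stay below $\pi/2$, induction shows that all $\varphi_k$ and $d_k$ in the upper half are positive and increase strictly with $x$. So $f=d_N/2\pi$ increases from $0$ to a value $f_*$ at which $\varphi_N=\pi/2$. For $0<f<f_*$ we obtain a state with

$$-\pi/2<\varphi_1<\dots<\varphi_N<\pi/2,\qquad\varphi_{N+1-k}=-\varphi_k. \tag{10}$$

After $J$ is eliminated, the Jacobian of (8) is $\eta\operatorname{diag}(\cos\varphi_k)$ plus a positive semidefinite matrix. The state therefore continues uniquely to small $\mu>0$. It keeps the properties (10), because $L(0)$ is a symmetric Toeplitz matrix and so (8) has the reflection symmetry. Substituting (10) into (9) gives the following list.

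**Corollary 3.** *Let $0<f<f_*$, and let $\mu$ be zero or sufficiently small. The Meissner state has exactly the following FBs.*

* *For $N=2$: a FB at $\omega^2=\cos\varphi_2$. It is doubly degenerate if $|\gamma|=\sin\varphi_2$ and simple otherwise.*
* *For $N\ge3$ and $\gamma=0$: one simple FB at $\omega=1$ if $N$ is odd, and none if $N$ is even.*
* *For $N\geq3$ and $\gamma\ne0$: none, except on the $\lfloor N/2\rfloor$ curves $|\gamma|=\sin\varphi_k(f)$, $k>(N+1)/2$. On each curve there is a doubly degenerate FB at $\omega=(1-\gamma^2)^{1/4}$.*

For $N=2$ and $N=3$ the antisymmetric ansatz solves (8) for every $\mu$, so no smallness is needed. With $\bar\beta=\sum_lL(0)_{1l}$, the curve is

$$2\pi f=2\arcsin|\gamma|+\eta\bar\beta|\gamma|\quad(N=2),\qquad 2\pi f=\arcsin|\gamma|+\eta\bar\beta|\gamma|\quad(N=3).$$

**The almost flat bands.** Return to $f=0$ and $\gamma\ne0$. As in [11], denote the $N-1$ lowest branches by $\omega_{-N+1}\le\dots\le\omega_{-1}$. Put $s=2-2\cos q$ and $\sigma_n=2-2\cos(\pi n/N)$.

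**Proposition 4.** *For any positive definite $L(q)$ and $0<|q|\le\pi$,*

$$c\le\omega_{-n}^2(q)\le\frac{\eta s+c\,\sigma_n}{\eta s+\sigma_n},\qquad n=1,\dots,N-1. \tag{11}$$

*The upper bound is attained in the limit $L\to\epsilon L$, $\epsilon\to0$.*

*Proof.* The lower bound holds because $\lambda_e\ge c$ and the second term of (4) is nonnegative. That term vanishes on the $N$-dimensional space $\ker B(q)$ of vectors $u=D\theta$. On this space the Rayleigh quotient of $H$ is

$$\frac{\eta s\sum_k|\theta_k|^2+c\sum_k|\theta_{k+1}-\theta_k|^2}{\eta s\sum_k|\theta_k|^2+\sum_k|\theta_{k+1}-\theta_k|^2}.$$

The form $\sum_k|\theta_{k+1}-\theta_k|^2$ has the eigenvalues $\sigma_0,\dots,\sigma_{N-1}$, so the min–max principle gives (11). As $\epsilon\to0$ the second term of (4) diverges on the complement of $\ker B(q)$. The $N$ lowest eigenvalues then tend to those of the quotient above. ∎

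At $q=\pi$ the right-hand side of (11) is the small-$\beta_L$ limit found in [11]. It is now seen to be a bound for every inductance matrix. In particular, the almost flat bands stay below the FB by at least $(1-c)\sigma_1/(4\eta+\sigma_1)$ in $\omega^2$.

### 3.3. Spatial distribution of the flat-band vibrations

By theorem 1, the FB modes are built from the compact modes (5). In each of these the phase of one finite cluster oscillates rigidly against the rest of the array. In the uniform multiladder the clusters are:

* single islands, at $\gamma=f=0$;
* whole columns, at $\gamma\ne0$ and $f=0$, whose Bloch sum is the in-phase horizontal mode of [11, 12];
* the islands of the central row, for odd $N$ at $\gamma=0$ and $f>0$;
* the islands of the rows $k$ and $N+1-k$, on the curve $|\gamma|=\sin\varphi_k(f)$.

In every oscillating junction the displacement current cancels the change of the supercurrent. The mode therefore creates no magnetic field, and it solves (3) for any $L$.

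## 4. Discussion and conclusions

We have determined all FBs of periodic multiladders and of doubly periodic planar JJAs with the full magnetostatic inductance. Their frequencies are local plasma frequencies, and their degeneracies are numbers of finite clusters. A mode that carries mesh currents cannot form a FB, however the parameters are tuned. The FBs of [11] are the simplest instance of this rule.

For the Meissner state with $N\ge3$, in the range covered by corollary 3, the rule predicts two effects. At zero bias the survival of a FB depends on the parity of $N$. Under bias, FBs are absent except on $\lfloor N/2\rfloor$ curves, so they can be switched on by the bias or by the field.

The model neglects damping, retardation and the capacitance of the islands to ground. In the quasi-one-dimensional case the proof uses equal rectangular cells, and strips of other shapes are not covered. The theorem also gives no lower bound on the width that an additional FB of the self-inductance model acquires at $\mu>0$.

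## Appendix A. The determinant of $T(q)$

We prove that $\det T(q)\ne0$ for almost all real $q$ when $\mu>0$ and $w\ge1$. Write

$$T(q)=Q(q)+\mu V(-q)^TM(q)V(q),$$

where the entries of $Q$ are trigonometric polynomials and hence entire functions.

### A.1. Fourier representation

Let $\hat g(\kappa)=\int g\,e^{-i\kappa\cdot\mathbf r}d^2r$. Then (2) reads

$$M_{ab}=\int|\kappa|\,\hat g_a(-\kappa)\hat g_b(\kappa)\,\frac{d^2\kappa}{(2\pi)^2}.$$

In geometry (B), with $\Omega$ the area of a period, Poisson summation gives

$$M(q)_{ab}=\frac1\Omega\sum_{G\in\Gamma^*}|q+G|\,\hat g_a(-q-G)\,\hat g_b(q+G). \tag{A.1}$$

In geometry (A), where $\Gamma^*=(2\pi/p)\mathbb Z$, it gives

$$M(q)=\sum_{G\in\Gamma^*}\hat X(-q-G)\hat X(q+G)\;P_G(q)\otimes F(|q+G|). \tag{A.2}$$

Here $P_G(q)_{nn'}=p^{-1}e^{i(q+G)(n-n')}$ for $0\le n,n'<p$, and $F(t)_{kk'}=F_{k-k'}(t)$ with

$$F_m(t)=\frac1{2\pi}\int\sqrt{t^2+\xi^2}\;|\hat Y(\xi)|^2\cos(mh\xi)\,d\xi. \tag{A.3}$$

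We need three facts.

*Positivity.* The form $j^\dagger M(q)j$ is the squared norm, with the weight $|\kappa|$, of the Fourier transform of the Bloch function $\psi=\sum_aj_ag_a$. In the hole of the cell $a$ this function takes the value $j_a$. Hence $\psi\neq0$ if $j\neq0$, and $M(q)$ is positive definite for $q\notin\Gamma^*$.

*Convergence.* The functions $\hat g_a$ are entire. Apply Parseval's identity to the periodization of the Lipschitz function $e^{-iq\cdot\mathbf r}g_a$. It shows that $\sum_G(1+|G|^2)|\hat g_a(q+G)|^2$ is bounded on bounded sets of complex $q$. By the Cauchy–Schwarz inequality, the series

$$\sum_G(1+|G|)\,|\hat g_a(-q-G)\,\hat g_b(q+G)| \tag{A.4}$$

converges uniformly on such sets. The same holds with $\hat X$ in place of $\hat g_a$ and $\hat g_b$.

*Analyticity.* By (A.3), $F_m(t)$ is holomorphic for $\operatorname{Re}t>0$ and is bounded there by a constant times $1+|t|$. Together with (A.4), this shows that $\det T$ is real analytic on $0<q<2\pi/p$ in case (A). In case (B), (A.1) and (A.4) show that it is real analytic on $\mathbb R^2\setminus\Gamma^*$.

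Both sets are connected. So the zero set of $\det T$ has measure zero unless $\det T$ vanishes identically there. We assume that it vanishes identically and derive a contradiction.

### A.2. An algebraic lemma

**Lemma.** *Let $T_0,U_1,\dots,U_l$ be $w\times w$ matrices. Suppose that $\det(T_0+\sum_ic_iU_i)=0$ for all $(c_1,\dots,c_l)\in S_1\times\dots\times S_l$, where each $S_i\subset\mathbb C$ has more than $\operatorname{rank}U_i$ elements. Then every linear combination of the $U_i$ is singular.*

*Proof.* The determinant is a polynomial of degree at most $\operatorname{rank}U_i$ in $c_i$, so it vanishes identically. Its homogeneous part of degree $w$ is $\det(\sum_ic_iU_i)$. ∎

### A.3. Planar arrays

Choose a real line $q(t)=q_0+t\mathbf e$, $|\mathbf e|=1$, that misses $\Gamma^*$ and is not the perpendicular bisector of two points of $\Gamma^*$. For a fixed $q_0\notin\Gamma^*$ only countably many directions are excluded. On this line

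$$\rho_G(t):=|q(t)+G|=\sqrt{(t-t_G)(t-\bar t_G)},\qquad\operatorname{Im}t_G>0,\quad|t_G|=|q_0+G|.$$

The points $t_G$ are pairwise distinct. Indeed, if $t_G=t_{G'}$ with $G\ne G'$, every point of the line would be equidistant from $-G$ and $-G'$.

Define the row vector $v_G(t)=(\hat g_b(q(t)+G))_b\,V(q(t))$. Let $\tilde v_G(t)$ be the entire column vector that equals $v_G(t)^\dagger$ for real $t$. By (A.1),

$$T=Q+\frac\mu\Omega\sum_G\rho_G(t)\,\tilde v_G(t)\,v_G(t). \tag{A.5}$$

The matrix $V^\dagger MV$ is positive definite at $t=0$. Hence there are $G_1,\dots,G_l$ such that the matrices $U_i=v_{G_i}(0)^\dagger v_{G_i}(0)$, each of rank at most one, have a positive definite sum.

Take a disc $|t|<r$ that contains all the $t_{G_i}$. The terms of (A.5) with $|q_0+G|\ge r$ are holomorphic in the disc, and they satisfy $|\rho_G|\le r+|q_0+G|$. By (A.4) their sum is holomorphic. The finitely many other terms have square-root branch points at the distinct points $t_G$ and $\bar t_G$.

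Continue $T$ along a loop in the disc, based at $t=0$, that winds once around $t_{G_i}$ and around no other branch point. This reverses the sign of $\rho_{G_i}$ and changes nothing else. The identity $\det T=0$ survives analytic continuation. Composing such loops, we obtain

$$\det\Big(T(q_0)+\sum_ic_iU_i\Big)=0\quad\text{for all }c_i\in\{0,\,-2\mu\rho_{G_i}(0)/\Omega\}.$$

By the lemma $\sum_iU_i$ is singular, which is a contradiction.

### A.4. The multiladder

Here the branch points are logarithmic. The Fourier transform of $(t^2+\xi^2)^{-1/2}$ is $2K_0(t|y|)$. So for $t>0$ equation (A.3) becomes

$$F_m(t)=\frac1\pi\iint\left[t^2Y(y)Y(y')+Y'(y)Y'(y')\right]K_0\big(t|y-y'+mh|\big)\,dy\,dy'.$$

The Bessel function $K_0(z)$ equals $-I_0(z)\ln z$ plus an even entire function [19]. Therefore

$$F_m(t)=E_m(t)-A_m(t)\ln t, \tag{A.6}$$

where $E_m$ and $A_m$ are entire, and $A_m$ is the same double integral with $I_0$ in place of $K_0$.

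Insert $I_0(ty)=\pi^{-1}\int_{-t}^te^{sy}(t^2-s^2)^{-1/2}ds$ and integrate by parts in $y$ and $y'$. For $t>0$ this gives

$$A_m(t)=\frac1{\pi^2}\int_{-t}^t\sqrt{t^2-s^2}\;W(s)\cosh(mhs)\,ds,\qquad W(s)=\int Ye^{sy}dy\int Ye^{-sy}dy. \tag{A.7}$$

Since $Y\ge0$, the Cauchy–Schwarz inequality gives $W(s)\ge(\int Y)^2>0$. Let $A(t)$ be the $(N-1)\times(N-1)$ matrix with entries $A_{k-k'}(t)$.

*Claim.* If $t$ runs over any unbounded set of positive numbers, the linear span of the matrices $A(t)$ contains the identity.

It suffices to show that the vectors $(A_0(t),\dots,A_{N-2}(t))$ span $\mathbb R^{N-1}$, because the vector $(1,0,\dots,0)$ corresponds to the identity. If they do not, then $\sum_mb_mA_m(t)=0$ on the whole set for some real $b\neq0$. We may take the last nonzero $b_m$ to be positive. Then $\Pi(s)=\sum_mb_m\cosh(mhs)$ exceeds a positive constant for all large $|s|$. By (A.7),

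$$\frac{\pi^2}{t}\sum_mb_mA_m(t)=\int_{-t}^t\sqrt{1-s^2/t^2}\;W(s)\,\Pi(s)\,ds\longrightarrow+\infty\qquad(t\to\infty).$$

This contradiction proves the claim.

The entire function $\hat X$ has only countably many zeros. So we can choose $q_0\in(0,2\pi/p)$ with $\hat X(q_0+G)\ne0$ for all $G$. For $G\ge0$ define, at $q=q_0$,

$$U_G=|\hat X(q_0+G)|^2\;V^\dagger\left[P_G\otimes A(q_0+G)\right]V.$$

The matrix $P_G$ depends only on $G$ modulo $2\pi$, and the $p$ different $P_G$ add up to the identity. Apply the claim within each of these $p$ classes. It follows that a linear combination of finitely many matrices $U_{G_1},\dots,U_{G_l}$ equals $V^\dagger V$, which is positive definite.

Take a disc $|q|<r$ that contains $q_0$ and all the points $-G_i$. Near $q_0$, the argument of $F$ in (A.2) is $q+G$ for $G\ge0$ and $-q-G$ for $G<0$. For $|G|\ge r$ it has a positive real part throughout the disc, so these terms have a holomorphic sum by section A.1. By (A.6), each of the other terms is single-valued apart from one logarithm, whose branch point is $q=-G$.

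Continue $T$ along a loop in the disc, based at $q_0$, that winds $n_i$ times around $-G_i$ and around no other branch point. The identity $\det T=0$ then becomes

$$\det\Big(T(q_0)-2\pi i\mu\sum_in_iU_{G_i}\Big)=0\quad\text{for all integers }n_1,\dots,n_l.$$

By the lemma $V^\dagger V$ is singular. This contradiction completes the proof of theorem 1. ∎
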